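\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wa}{\mathcal{W}_1}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of the convergence of Langevin-Simulated Annealing algorithms with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

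\begin{abstract}
We give a short proof of the theorem of Bras and Pag\`es on the equation $dY_t=-\sigma\sigma^\top\nabla V(Y_t)dt+a(t)^2\Upsilon(Y_t)dt+a(t)\sigma(Y_t)dW_t$, where $a(t)=A\log^{-1/2}(t+e)$, and on its Euler scheme with decreasing steps and noisy gradients. Given $\alpha\in(0,1)$, if $A$ is large then both processes are within $L^1$-Wasserstein distance $O(t^{-\alpha})$ of the Gibbs measure of density $\propto\exp(-2V/a(t)^2)$. Hence they converge to a measure carried by $\argmin(V)$. We freeze $a$ on one final time interval and apply It\^o's formula once. The error terms are controlled by an elementary Poincar\'e inequality and by the classical interior Schauder estimate. The bounds are linear in the starting point, the threshold for $A$ depends only on $V$, and one assumption on the steps is removed. We also correct the original statement on three points and show by an example that each correction is necessary.
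\end{abstract}

\noindent\textbf{\textit{MSC Classification--}} 62L20, 65C30, 60H35

\section{Introduction}

Let $V:\R^d\to(0,\infty)$ be a coercive function to be minimized. The diffusion $dX_t=-\nabla V(X_t)dt+a\,dW_t$ has invariant measure $\nu_a\propto e^{-2V/a^2}dx$, which concentrates on $\argmin(V)$ as $a\to0$. Simulated annealing lets $a=a(t)$ decrease so slowly that the law of the process keeps up with $\nu_{a(t)}$. For additive noise and $a(t)$ of order $\log^{-1/2}(t)$, convergence is classical: see \cite{CHS,HKS,Miclo} for the diffusion, \cite{GM} for the recursive algorithm and \cite{TZ} for rates.

Preconditioned algorithms lead to a noise which depends on the position:
\[
dY_t=-(\sigma\sigma^\top\nabla V)(Y_t)dt+a(t)^2\Upsilon(Y_t)dt+a(t)\sigma(Y_t)dW_t ,
\]
the term $\Upsilon$ being chosen so as to preserve the Gibbs measures. For a fixed target measure, Euler schemes with such a noise are studied in \cite{PP} and more recently in \cite{FNHP}. The annealed case is due to Bras and Pag\`es \cite[Theorem 2.1]{BP}. They show that $Y$ and its Euler scheme $\bar Y$ approach $\nu_{a(t)}$ in $L^1$-Wasserstein distance at the rate $t^{-\alpha}$, with $\alpha$ arbitrarily close to $1$.

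Their proof introduces a third process, for which $a$ is constant on successive plateaux. Its convergence comes from a reflection coupling and an estimate of the distance between consecutive Gibbs measures. It is then compared with $Y$, and separately with $\bar Y$, through one-step strong and weak errors, a domino decomposition and an induction on the plateaux. This uses bounds from \cite{PP} on three derivatives of the semigroup. We know of no other proof of the theorem; the total variation version \cite{BP2} follows the same route.

\medskip

Our proof treats $Z=Y$ and $Z=\bar Y$ together. Fix a large time $t$ and a $1$-Lipschitz function $f$. Let $u_s(x)=\E f(X^x_s)$, where $X$ is the diffusion with the \emph{constant} coefficient $a=a(t)$. For $T=t^\kappa$ with $\kappa$ small, write
\begin{equation}\label{eq:split}
\E f(Z_t)-\nu_a(f)=\big(\E f(Z_t)-\E u_T(Z_{t-T})\big)+\E\big[u_T(Z_{t-T})-\nu_a(f)\big].
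\end{equation}
The relaxation time of $X$ is at most about $e^{H/a^2}\approx t^{H/A^2}$ for some constant $H$, so the second term is negligible when $\kappa>H/A^2$. By It\^o's formula the first term is an integral over $[t-T,t]$. On this interval $a(\cdot)^2$ varies by $O(T/t)$ and the steps are $O(1/t)$, and the integral is of order $T^2/t$ up to logarithms.

Two observations keep the estimates short. Since $\alpha<1$, it is enough that $\nabla^2u_s$ be H\"older continuous. The singularity at $s=0$ is then integrable, so the last steps of the scheme need no special care. Moreover, powers of $1/a$ and of $|x|$ cost only logarithms and moments. We may therefore work on very small cylinders, where the regularity of $u$ follows by scaling from the interior Schauder estimate. Apart from basic stochastic calculus and the Poincar\'e inequality on a ball, this textbook result is all that we quote.

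The ingredients are not new. Comparison with a frozen temperature on a time window goes back to \cite{CHS,GM}, and a comparison on a final interval, through a change of clock, also appears in \cite{WZ}. Weak errors are expressed through the Kolmogorov equation in \cite{TT}, and this is combined with Schauder theory in \cite{MP}. Spectral gaps are applied to annealing in \cite{HKS}, and our proof of the Poincar\'e inequality follows \cite{BBCG}. The moment bounds are standard (see \cite{LP}), as is Laplace's method \cite{Hwang}. Our contribution is to combine them into a direct proof for multiplicative noise, with the full rate.

\medskip

Section \ref{sec:main} states the theorem and compares it with that of \cite{BP}. Section \ref{sec:const} studies the equation with constant $a$. Section \ref{sec:decr} bounds the first term of \eqref{eq:split} and concludes. The Appendix, which is not used in the proof, justifies our corrections to the statement.

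\bigskip

\textsc{Notations}

Vectors, matrices, tensors and pairs of these carry the Euclidean inner product $x\cdot y$ and norm $|x|$. We set $\jb{x}=(1+|x|^2)^{1/2}$ and $Dg=(\nabla g,\nabla^2g)$, and $\mathbf B(x,r)$ is a closed ball. The law of $X$ is $[X]$, and $\Wa(\mu,\nu)$ is the supremum of $\mu(f)-\nu(f)$ over $1$-Lipschitz functions $f$. The positive constants $C$ and $c$ vary from one occurrence to the next. They may depend on the data in Section \ref{sec:ass} and on fixed exponents, but not on $f$, on $a$, on the time or on the starting point.

\section{Assumptions and main results}\label{sec:main}

\subsection{Assumptions}\label{sec:ass}

Let $V:\R^d\to(0,\infty)$ and $\sigma:\R^d\to\mathcal M_d(\R)$ be $\mathcal C^2$, and put $S=\sigma\sigma^\top$ and $V^\star=\min V$. The hypotheses are those of \cite{BP}: for some $\sigma_0,\alpha_0,R_0>0$,
\begin{gather}
\argmin(V)=\{x_1^\star,\dots,x^\star_{m^\star}\}\quad\text{and}\quad\nabla^2V(x_i^\star)>0\ \text{ for all } i,\tag{$\mathcal H_{V1}$}\label{HV1}\\
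V\text{ is coercive},\qquad|\nabla V|^2\le CV,\qquad\nabla^2V\text{ is bounded},\tag{$\mathcal H_{V2}$}\label{HV2}\\
\sigma,\ \nabla\sigma,\ \nabla^2\sigma\text{ and }(\nabla S)\nabla V\text{ are bounded},\qquad S\ge\sigma_0^2I_d,\tag{$\mathcal H_\sigma$}\label{Hs}\\
\big((S\nabla V)(x)-(S\nabla V)(y)\big)\cdot(x-y)\ge\alpha_0|x-y|^2\quad\text{if }|x|,|y|>R_0.\tag{$\mathcal H_{cf}$}\label{Hcf}
\end{gather}
Define the probability measures
\[
\nu_a(dx)\propto e^{-2V(x)/a^2}dx,\qquad\nu^\star\propto\sum_{i=1}^{m^\star}\big(\det\nabla^2V(x_i^\star)\big)^{-1/2}\delta_{x_i^\star},
\]
and, for $A>0$,
\begin{equation}\label{eq:b}
b_a=-S\nabla V+a^2\Upsilon,\qquad\Upsilon_i=\frac12\sum_{j=1}^d\partial_jS_{ij},\qquad a(t)=\frac{A}{\sqrt{\log(t+e)}}.
\end{equation}
The annealed diffusion is
\[
Y_0=x_0,\qquad dY_t=b_{a(t)}(Y_t)dt+a(t)\sigma(Y_t)dW_t .
\]

The fields $S$ and $\Upsilon$ are bounded and Lipschitz, and $b_a$ is Lipschitz, uniformly in $a\le A\vee1$. Fixing $y$ in \eqref{Hcf} gives $x\cdot(S\nabla V)(x)\ge\alpha_0|x|^2-C\jb x$. Together with \eqref{HV2}, this yields, for $a\le A\vee1$,
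\begin{equation}\label{eq:growth}
x\cdot b_a(x)\le C-c|x|^2,\qquad|\nabla V(x)|\ge c|x|-C,\qquad c\jb x^2\le V(x)\le C\jb x^2 .
\end{equation}
In particular every $\nu_a$ is well defined and has Gaussian tails. We fix a ball $B$ outside which $|\nabla V|^2\ge1+|\Delta V|$, and we set
\[
H=2\big(\max_BV-\min_BV\big).
\]

For the scheme, let $(\gamma_n)_{n\ge1}$ be positive steps with
\begin{equation}
\gamma_n\downarrow0,\qquad\sum_n\gamma_n=\infty,\qquad\sum_n\gamma_n^2<\infty,\tag{$\mathcal H_{\gamma}$}\label{Hg}
\end{equation}
and let $\Gamma_n=\gamma_1+\dots+\gamma_n$. The errors on the gradient are i.i.d. measurable random fields $\zeta_n$, independent of $W$, such that $\E\zeta_1(x)=0$ and $\E|\zeta_1(x)|^p\le C_pV^{p/2}(x)$ for all $x$ and all $p\ge1$. We set $\bar Y_0=x_0$ and, for $t\in[\Gamma_n,\Gamma_{n+1}]$,
\[
\bar Y_t=\bar Y_{\Gamma_n}+(t-\Gamma_n)\big(b_{a(\Gamma_n)}+\zeta_{n+1}\big)(\bar Y_{\Gamma_n})+a(\Gamma_n)\sigma(\bar Y_{\Gamma_n})(W_t-W_{\Gamma_n}).
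\]

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \eqref{HV1}, \eqref{HV2}, \eqref{Hs} and \eqref{Hcf}. Let $\alpha\in(0,1)$ and $A^2>2H/(1-\alpha)$.
\begin{enumerate}[label=(\alph*)]
\item For all $x_0\in\R^d$ and $t\ge0$,
\begin{equation}\label{eq:main1}
\Wa([Y_t],\nu_{a(t)})\le C(1+|x_0|)(1+t)^{-\alpha},
\end{equation}
and $\Wa([Y_t],\nu^\star)\to0$ as $t\to\infty$. Moreover
\begin{equation}\label{eq:main2}
\Wa([Y_t],\nu^\star)\le C(1+|x_0|)\,a(t)
\end{equation}
holds if and only if $\Wa(\nu_a,\nu^\star)=O(a)$ as $a\to0$. This is the case if $m^\star=1$, or if $\nabla^2V$ is Lipschitz near each $x_i^\star$.
\item Assume also \eqref{Hg}, and that $V$ and $\sigma$ are $\mathcal C^3$ with $|\nabla^3V|+|\nabla^3S|\le CV^{1/2}$. Then \eqref{eq:main1} and \eqref{eq:main2} both hold with $\bar Y$ in place of $Y$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 2.1]{BP} the factor $1+|x_0|$ is replaced by its maximum with $V(x_0)$ in (a) and with $V^2(x_0)$ in (b). Part (b) there also requires $\limsup_n(\gamma_n-\gamma_{n+1})/\gamma_{n+1}^2<\infty$.

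\begin{remark}\label{rem:corr}
We depart from the wording of \cite{BP} on three points. The Appendix shows that the literal statement is false on each of them.
\begin{enumerate}[label=(\roman*)]
\item The factor $\frac12$ in \eqref{eq:b} is missing from \cite[(2.6)]{BP}. It is needed for $\nu_a$ to be invariant, which is the stated purpose of $\Upsilon$ and is used throughout \cite{BP}.
\item The constant $A$ is chosen after $\alpha$. This is the order in the proofs of \cite[Sections 6.3 and 7.3]{BP}, and in the statement of \cite[Theorem 2.1]{BP2}.
\item In part (a), \cite{BP} asserts \eqref{eq:main2} without any condition. It can fail when $V$ has several minimizers and is only $\mathcal C^2$. Part (b) is not affected.
\end{enumerate}
\end{remark}

\section{Langevin equation with constant coefficient}\label{sec:const}

In this section $a\in(0,1]$ is fixed, $f$ is $1$-Lipschitz, and
\[
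X_0^x=x,\qquad dX^x_s=b_a(X^x_s)ds+a\sigma(X^x_s)dW_s,\qquad u_s(x)=\E f(X^x_s).
\]
The coefficients being Lipschitz, $u$ is continuous in $(s,x)$. With $k_a=(b_a,\frac{a^2}2S)$, the generator is
\begin{equation}\label{eq:L}
L_ag=k_a\cdot Dg=\frac{a^2}2e^{2V/a^2}\operatorname{div}\big(e^{-2V/a^2}S\nabla g\big).
\end{equation}
Let $U(x)=\jb x^p$ with $p\ge2$. By \eqref{eq:growth} we have, uniformly in $a\le A\vee1$,
\begin{equation}\label{eq:lyap}
b_a\cdot\nabla U\le C-cU,\qquad|\nabla^2U(x)|\le C\jb x^{p-2},\qquad\text{hence}\qquad L_aU\le C-cU .
\end{equation}
It\^o's formula for $e^{cs}U(X_s^x)$ gives the first of the bounds
\begin{equation}\label{eq:momX}
\E\jb{X_s^x}^p\le C(1+e^{-cs}\jb x^p),\qquad\E|X_s^x-x|\le C\jb x\sqrt{s\wedge1}.
\end{equation}
The second follows from the first, directly if $s\ge1$ and through the equation if $s\le1$.

\subsection{Regularity of the semigroup}

We recall the classical solvability and interior Schauder estimate for uniformly parabolic equations; see \cite[Chapter 3, Sections 2 and 4]{Friedman}.

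\begin{theorem}\label{thm:schauder}
Let $\theta\in(0,1)$, $K\ge1$ and $Q=(-1,0]\times\{|z|<1\}$. Let $\beta$ be a vector field and $M\ge K^{-1}I_d$ a symmetric matrix field on $\mathbf B(0,1)$, both $K$-Lipschitz and bounded by $K$. Every continuous function $g$ on the parabolic boundary $\bar Q\setminus Q$ extends to a solution $w\in\mathcal C(\bar Q)\cap\mathcal C^{1,2}(Q)$ of $\partial_\tau w=\beta\cdot\nabla w+M\cdot\nabla^2w$, and
\[
\|w(0,\cdot)\|_{\mathcal C^{2,\theta}(\mathbf B(0,1/2))}\le C(d,\theta,K)\sup|g| .
\]
\end{theorem}

\begin{lemma}\label{lem:reg}
The function $u$ is $\mathcal C^{1,2}$ on $(0,\infty)\times\R^d$ and $\partial_su=L_au$. Let $\theta\in(0,1)$ and $N(s)=a^{-6}(s\wedge1)^{-(1+\theta)/2}$. For all $s>0$ and $x,y\in\R^d$,
\[
|Du_s(x)|\le CN(s)\jb x^4,\qquad|Du_s(x)-Du_s(y)|\le CN(s)(\jb x+\jb y)^4|x-y|^\theta .
\]
\end{lemma}

\begin{proof}
Fix $(s,x)$ and set
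\[
r=\frac{a\sqrt{s\wedge1}}{2\jb x},\qquad\ell=ar,\qquad v(\tau,z)=u_{s+r^2\tau}(x+\ell z)-f(x),\quad(\tau,z)\in\bar Q .
\]
In these variables the equation $\partial_su=L_au$ has the coefficients
\[
\beta(z)=\frac ra\,b_a(x+\ell z),\qquad M(z)=\frac12S(x+\ell z).
\]
Since $r/a\le1/\jb x$ and $\ell\le1$, they satisfy the hypotheses of Theorem \ref{thm:schauder} with $K$ independent of $a$, $s$ and $x$.

Let $w$ be the solution with the boundary values of $v$. Along the rescaled diffusion, with $\tau$ running backwards until the exit from $Q$, both $w$ and $v$ are bounded martingales: $w$ by It\^o's formula and $v$ by the Markov property. They agree at the exit time, so $v=w$. The interiors of these cylinders cover $(0,\infty)\times\R^d$, which proves the first claim.

Put $\omega=\jb x\sqrt{s\wedge1}$. By \eqref{eq:momX}, $|v|\le\ell+C\omega\le C\omega$. Theorem \ref{thm:schauder} therefore gives
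\[
|Du_s(x)|\le C\omega\ell^{-2},\qquad|Du_s(x)-Du_s(y)|\le C\omega\ell^{-2-\theta}|x-y|^\theta\quad\text{if }|x-y|\le\ell/2 .
\]
By symmetry we may assume $|y|\le|x|$. As $\omega\ell^{-2}$ increases with $|x|$, the first bound, used at $x$ and at $y$, extends the second one to $|x-y|>\ell/2$. Finally $\omega\ell^{-2}\le\omega\ell^{-2-\theta}\le8N(s)\jb x^4$.
\end{proof}

\subsection{Convergence to equilibrium}

\begin{lemma}\label{lem:poinc}
If $g$ is $\mathcal C^1$ and $g$, $\nabla g$ have polynomial growth, then $\Var_{\nu_a}(g)\le Ce^{H/a^2}\nu_a(|\nabla g|^2)$. Moreover $\nu_a(\jb\cdot^2)\le C$, and this last bound holds for all $a\le A\vee1$.
\end{lemma}

\begin{proof}
Expanding $\nu_a(|a^2\nabla g-g\nabla V|^2)\ge0$ and integrating the cross term by parts, we get for every $a>0$
\[
\nu_a\big(g^2(|\nabla V|^2-a^2\Delta V)\big)\le a^4\nu_a(|\nabla g|^2).
\]
With $g=1$ and \eqref{eq:growth}, this gives the moment bound. For $a\le1$ we have $|\nabla V|^2-a^2\Delta V\ge1-C\mathbf 1_B$, so
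\[
\nu_a(g^2)\le\nu_a(|\nabla g|^2)+C\nu_a(g^2\mathbf 1_B).
\]
We may assume $\int_Bg\,dx=0$, and then $\int_Bg^2dx\le C\int_B|\nabla g|^2dx$. On $B$ the density of $\nu_a$ varies by a factor at most $e^{H/a^2}$. Hence $\nu_a(g^2\mathbf 1_B)\le Ce^{H/a^2}\nu_a(|\nabla g|^2)$.
\end{proof}

\begin{proposition}\label{prop:erg}
Let $p\ge1$. For all $s\ge1$ and $x\in\R^d$,
\[
|u_s(x)-\nu_a(f)|\le C\jb x^{2p+1}\Big(\frac{e^{H/a^2}}{a^4s}\Big)^p .
\]
\end{proposition}

\begin{proof}
We may assume $\nu_a(f)=0$. Then $|f(x)|\le C\jb x$ and $\nu_a(f^2)\le C$ by Lemma \ref{lem:poinc}, and $|u_s(x)|\le C\jb x$ for all $s\ge0$ by \eqref{eq:momX}. Put $\lambda=a^2e^{-H/a^2}$. For $s>0$, Lemma \ref{lem:reg} allows us to differentiate under the integral and to integrate by parts using \eqref{eq:L}. We find $\frac d{ds}\nu_a(u_s)=0$, so $\nu_a(u_s)=0$, and then by Lemma \ref{lem:poinc}
\[
\frac d{ds}\nu_a(u_s^2)=-a^2\nu_a(\nabla u_s\cdot S\nabla u_s)\le-c\lambda\,\nu_a(u_s^2).
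\]
Thus $\nu_a(|u_s|)\le Ce^{-c_0\lambda s}$ for some $c_0>0$.

Since $\int e^{-2V/a^2}dx\le\int e^{-2V}dx$, the density of $\nu_a$ is at least $ce^{-C\jb x^2/a^2}$ on $\mathbf B(x,1)$. Compare $u_s(x)$ with the Lebesgue average of $u_s$ on $\mathbf B(x,\varepsilon)$, where $\varepsilon=e^{-c_0\lambda s/(d+1)}$. For $s\ge1$, Lemma \ref{lem:reg} gives
\[
|u_s(x)|\le C\varepsilon^{-d}e^{C\jb x^2/a^2}e^{-c_0\lambda s}+C\varepsilon a^{-6}\jb x^4\le C\exp\big(C_1\jb x^2/a^2-2c_1\lambda s\big)
\]
for some $C_1,c_1>0$. If $C_1\jb x^2\le c_1a^2\lambda s$, this is at most $Ce^{-c_1\lambda s}\le C(a^2\lambda s)^{-p}$. Otherwise $\jb x^2/(a^2\lambda s)\ge c$, and the claim follows from $|u_s(x)|\le C\jb x$.
\end{proof}

\subsection{Distance to the limit measure}

\begin{lemma}\label{lem:laplace}
As $a\to0$, $\Wa(\nu_a,\nu^\star)\to0$. If $m^\star=1$, or if $\nabla^2V$ is Lipschitz near each $x_i^\star$, then $\Wa(\nu_a,\nu^\star)=O(a)$.
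\end{lemma}

\begin{proof}
Let $P_i$ be the set of points whose nearest minimizer is $x_i^\star$; ties form a null set. By \eqref{HV1}, \eqref{eq:growth} and compactness, $V(x)-V^\star\ge c|x-x_i^\star|^2$ on $P_i$. Hence the functions
\[
\psi_{i,a}(z)=\mathbf 1_{P_i}(x_i^\star+az)\,e^{-2(V(x_i^\star+az)-V^\star)/a^2}
\]
are bounded by $e^{-c|z|^2}$. They converge to $\psi_{i,0}(z)=e^{-z\cdot\nabla^2V(x_i^\star)z}$, so $I_i(a):=\int\psi_{i,a}\to I_i(0)$. The masses $\nu_a(P_i)$ are proportional to the $I_i(a)$, and the weights of $\nu^\star$ to the $I_i(0)$. Moving the mass of $P_i$ to $x_i^\star$ and then adjusting the weights, we get for small $a$
\[
\Wa(\nu_a,\nu^\star)\le Ca+C\sum_i|I_i(a)-I_i(0)|\longrightarrow0 .
\]
If $m^\star=1$ there is nothing to adjust and the sum can be dropped. If $\nabla^2V$ is Lipschitz on $\mathbf B(x_i^\star,r)\subset P_i$, Taylor's formula gives $|\psi_{i,a}-\psi_{i,0}|\le Ca|z|^3e^{-c|z|^2}$ for $|z|\le r/a$. The region $|z|>r/a$ contributes a Gaussian tail, so $I_i(a)-I_i(0)=O(a)$.
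\end{proof}

\section{Decreasing coefficient: the diffusion and its Euler scheme}\label{sec:decr}

From now on $Z$ is either $Y$, under the assumptions of part (a), or $\bar Y$, under those of part (b). In the first case we put $\gamma_1=0$.

\subsection{Boundedness of the moments}

\begin{lemma}\label{lem:mom}
For $p\ge2$ and $t\ge0$, we have $\E\jb{Z_t}^p\le C(1+e^{-ct}\jb{x_0}^p)$.
\end{lemma}

\begin{proof}
For $Y$ this follows from \eqref{eq:lyap}, as for $X$. For $\bar Y$, let $h\le\gamma_{n+1}$ and $\delta=\bar Y_{\Gamma_n+h}-\bar Y_{\Gamma_n}$, and write $\E_y$ for the expectation given $\bar Y_{\Gamma_n}=y$. For every $q\ge1$,
\begin{equation}\label{eq:incr}
\E_y\delta=h\,b_{a(\Gamma_n)}(y),\qquad\E_y|\delta|^q\le C\big(h^q\jb y^q+h^{q/2}\big).
\end{equation}
Taylor's formula and \eqref{eq:lyap}, with $\jb y^{p-2}=o(U(y))$ at infinity, give
\[
\E_yU(y+\delta)\le U(y)+h(C-cU(y))+C\E_y\big[\jb y^{p-2}|\delta|^2+|\delta|^p\big]\le e^{-ch+Ch^2}U(y)+Ch .
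\]
We iterate along the times $t_k=\Gamma_k\wedge t$:
\[
\E U(\bar Y_t)\le e^{C\sum_k\gamma_k^2}\Big(e^{-ct}U(x_0)+C\sum_{k\ge1}(t_k-t_{k-1})e^{-c(t-t_k)}\Big).
\]
The last sum is at most $e^{c\gamma_1}/c$.
\end{proof}

\subsection{Weak error on the final interval}

\begin{proposition}\label{prop:weak}
Let $\theta\in(0,1)$. Suppose that $t\ge\jb{x_0}$, $a:=a(t)\le1$ and $1\le T\le t/2-\gamma_1$. Let $u$ be associated with $a$ and $f$ as in Section \ref{sec:const}. Then
\[
|\E f(Z_t)-\E u_T(Z_{t-T})|\le Ca^{-6}\,T\big(T/t+t^{-\theta}\big).
\]
\end{proposition}

\begin{proof}
Since $\jb{x_0}\le t$, Lemma \ref{lem:mom} gives, for every $p$,
\begin{equation}\label{eq:window}
\sup_{s\ge t/2}\E\jb{Z_s}^p\le C .
\end{equation}
The derivative of $a(s)^2$ is $O(1/s)$, and $\Upsilon$ and $S$ are bounded, so
\begin{equation}\label{eq:temp}
\sup_{\R^d}|k_{a(s)}-k_a|\le CT/t\qquad\text{for }s\in[t-T-\gamma_1,t].
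\end{equation}
Write $dZ_s=\mu_sds+\Sigma_sdW_s$, in the filtration generated by $W$ and all the fields $\zeta_n$. We apply It\^o's formula to $u_{t-s}(Z_s)$ on $[t-T,t-\varepsilon]$. The stochastic integral is centered by Lemma \ref{lem:reg} and \eqref{eq:window}, so
\[
\E u_\varepsilon(Z_{t-\varepsilon})-\E u_T(Z_{t-T})=\int_{t-T}^{t-\varepsilon}R_s\,ds,\qquad R_s=\E\Big[\big((\mu_s,\tfrac12\Sigma_s\Sigma_s^\top)-k_a(Z_s)\big)\cdot Du_{t-s}(Z_s)\Big].
\]
By \eqref{eq:momX} and \eqref{eq:window}, $\E u_\varepsilon(Z_{t-\varepsilon})\to\E f(Z_t)$ as $\varepsilon\to0$. Since $\theta<1$, we have $\int_0^TN(s)ds\le Ca^{-6}T$. It is thus enough to prove
\begin{equation}\label{eq:R}
|R_s|\le CN(t-s)\big(T/t+t^{-\theta}\big).
\end{equation}
Fix $s$, and write $\varphi=u_{t-s}$ and $N=N(t-s)$. For $Z=Y$ we have $R_s=\E[((k_{a(s)}-k_a)\cdot D\varphi)(Y_s)]$, and \eqref{eq:R} follows from \eqref{eq:temp}, Lemma \ref{lem:reg} and \eqref{eq:window}.

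For $Z=\bar Y$, let $s\in[\Gamma_n,\Gamma_{n+1})$ and put $h=s-\Gamma_n$, $y=\bar Y_{\Gamma_n}$, $\delta=\bar Y_s-y$ and $\zeta=\zeta_{n+1}(y)$. The steps are non-increasing, so $hs\le\gamma_{n+1}\Gamma_{n+1}\le\sum_k\gamma_k^2$, whence $h\le C/t$. As $\Gamma_n\ge t/2$, \eqref{eq:window} and \eqref{eq:incr} show that, in every $L^q$, the variables $y$ and $\zeta$ are $O(1)$ and $\delta$ is $O(\sqrt h)$. H\"older's inequality therefore absorbs the polynomial weights of Lemma \ref{lem:reg}. We split
\begin{align*}
R_s={}&\E\big[(k_{a(\Gamma_n)}-k_a)(y)\cdot D\varphi(y+\delta)\big]
+\E\big[(k_a(y)-k_a(y+\delta))\cdot D\varphi(y)\big]\\
&+\E\big[(k_a(y)-k_a(y+\delta))\cdot(D\varphi(y+\delta)-D\varphi(y))\big]
+\E\big[\zeta\cdot\nabla\varphi(y+\delta)\big]\\
=:{}&E_1+E_2+E_3+E_4 .
\end{align*}

$\bullet$ \textbf{Term $E_1$.} By \eqref{eq:temp}, $|E_1|\le CNT/t$.

\smallskip
$\bullet$ \textbf{Term $E_2$.} We have $|\nabla k_a|\le C$, and the assumptions of part (b) give $|\nabla^2k_a(x)|\le C\jb x$. By Taylor's formula and \eqref{eq:incr},
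\[
|\E_yk_a(y+\delta)-k_a(y)|\le C|\E_y\delta|+C\E_y\big[(\jb y+|\delta|)|\delta|^2\big]\le Ch\jb y^3 .
\]
Hence $|E_2|\le CNh$.

\smallskip
$\bullet$ \textbf{Term $E_3$.} Since $k_a$ is Lipschitz, the H\"older bound of Lemma \ref{lem:reg} gives $|E_3|\le CNh^{(1+\theta)/2}$.

\smallskip
$\bullet$ \textbf{Term $E_4$.} The point $y+\delta-h\zeta$ is a function of $y$ and $W_s-W_{\Gamma_n}$, and $\zeta$ is centered given these two variables. By the same H\"older bound,
\[
|E_4|=\big|\E\big[\zeta\cdot(\nabla\varphi(y+\delta)-\nabla\varphi(y+\delta-h\zeta))\big]\big|\le CNh^\theta .
\]
Since $h\le C/t$, these four bounds give \eqref{eq:R}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $\kappa$ with $H/A^2<\kappa<(1-\alpha)/2$. Let $t_0\ge2$ be such that $a(t)\le1$ and $t^\kappa\le t/2-\gamma_1$ for all $t\ge t_0$.

If $t\le t_0\jb{x_0}$, the moment bounds of Lemmas \ref{lem:poinc} and \ref{lem:mom} suffice:
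\[
\Wa([Z_t],\nu_{a(t)})\le C(1+e^{-ct}\jb{x_0})\le\frac{C\jb{x_0}}{1+t}.
\]
If $t>t_0\jb{x_0}$, we use \eqref{eq:split} with $T=t^\kappa$. We bound its first term by Proposition \ref{prop:weak} with $\theta=1-\kappa$, and its second term by Proposition \ref{prop:erg} and \eqref{eq:window}. Since $e^{H/a(t)^2}=(t+e)^{H/A^2}$, taking the supremum over $f$ gives
\[
\Wa([Z_t],\nu_{a(t)})\le Ct^{2\kappa-1}\log^3t+C\big(t^{H/A^2-\kappa}\log^2t\big)^p .
\]
For $p$ large enough this is at most $Ct^{-\alpha}$. This proves \eqref{eq:main1} for $Y$ and for $\bar Y$.

Finally, by the triangle inequality,
\[
\big|\Wa([Z_t],\nu^\star)-\Wa(\nu_{a(t)},\nu^\star)\big|\le C\jb{x_0}(1+t)^{-\alpha}\le C\jb{x_0}a(t),
\]
and $\Wa(\nu_a,\nu^\star)$ is bounded for $a\le A$. The remaining claims follow from Lemma \ref{lem:laplace}; in part (b), $\nabla^2V$ is locally Lipschitz because $V$ is $\mathcal C^3$. \qed

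\appendix
\section{Appendix: the corrections are necessary}

Let $d=1$. Take a $\mathcal C^2$ potential $V$, equal to $x^2/2$ for large $|x|$, with $\argmin(V)=\{-1,1\}$ and
\[
V(x)=1+\tfrac12(x+1)^2\ \text{ near }-1,\qquad V(x)=1+\tfrac12(x-1)^2+|x-1|^{5/2}\ \text{ near }1 .
\]
Let $\sigma$ be smooth, positive and equal to $1$ outside a compact set. Then \eqref{HV1}, \eqref{HV2}, \eqref{Hs} and \eqref{Hcf} hold, and $\nu^\star=\frac12(\delta_{-1}+\delta_1)$. Up to $O(a)$, the two integrals $I_i(a)$ of Lemma \ref{lem:laplace} equal $\sqrt\pi$ and $\int\exp(-z^2-2\sqrt a|z|^{5/2})dz$. Hence
\begin{equation}\label{eq:mass}
\tfrac12-\nu_a(\R_+)\sim c\sqrt a\qquad\text{as }a\to0 .
\end{equation}
Also $\nu_a(J)\le Ce^{-c/a^2}$ for each compact interval $J\subset(-1,1)$. We take the points of Remark \ref{rem:corr} in turn.

\medskip
$\bullet$ \textbf{Point (i).} Choose $S(1)\ne S(-1)$. Without the factor $\frac12$ the drift is $-SV'+a^2S'$, and \eqref{eq:L} holds with the weight $Se^{-2V/a^2}$ in place of $e^{-2V/a^2}$. The probability $\tilde\nu_a\propto S\nu_a$ satisfies $c\nu_a\le\tilde\nu_a\le C\nu_a$, so it inherits Lemma \ref{lem:poinc} and the lower bound on the density. The proof of \eqref{eq:main1} then applies with $\tilde\nu_a$ in place of $\nu_a$. For all large $A$, the law of $Y_t$ thus converges to the probability proportional to $S(-1)\delta_{-1}+S(1)\delta_1$, which is not $\nu^\star$.

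\medskip
$\bullet$ \textbf{Point (ii).} Take $\sigma=1$ and fix any $A$. Let $\chi\ge0$ be smooth and equal to $1$ near the points where $V|_{[-1,1]}$ reaches its maximum $\bar V$. We take it supported in a compact interval $J\subset(-1,1)$ containing $0$. With $a=a(t)$, set
\[
n_t=\int\chi e^{2V/a^2}\ge c\,a\,e^{2\bar V/a^2},\qquad g_t(x)=\frac1{n_t}\int_{-\infty}^x\chi e^{2V/a^2}.
\]
Then $|g_t'|\le C/a$ and $|\partial_tg'_t|\le C/(ta)$, and $g_t=\mathbf 1_{\R_+}$ outside $J$. The function $L_ag_t=a^2\chi'e^{2V/a^2}/(2n_t)$ has $\nu_a$-mean zero, and $V\le\bar V-c$ on its support. So, for some $\eta\in(0,1)$ and all $t\ge1$, the function $G_t=\partial_tg_t+L_{a(t)}g_t$ is $Ct^{-\eta}$-Lipschitz and $|\nu_{a(t)}(G_t)|\le Ct^{-1-\eta}$.

Suppose that \eqref{eq:main1} holds with some $\alpha\in(1-\eta,1)$. Then $\frac d{dt}\E g_t(Y_t)=\E G_t(Y_t)=O(t^{-\alpha-\eta})$, so $\E g_t(Y_t)$ converges at a polynomial rate in $t$. So does $\nu_{a(t)}(\R_+)$, which differs from it by at most $Ct^{-\alpha}/a(t)+\nu_{a(t)}(J)$. This contradicts \eqref{eq:mass}. Thus no single $A$ works for all $\alpha<1$.

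\medskip
$\bullet$ \textbf{Point (iii).} Testing against $x\mapsto(x\vee(-\frac12))\wedge\frac12$ and using \eqref{eq:mass}, we get $\Wa(\nu_a,\nu^\star)\ge c\sqrt a$ for small $a$. By Theorem \ref{thm:main}(a), the bound \eqref{eq:main2} fails for all large $A$.

\end{document}
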